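\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Cs}{{\mathcal{C}^s}}
\newcommand{\Csh}{{\dot{\mathcal{C}}^s}}
\newcommand{\Fs}{{\mathcal{F}^s}}
\newcommand{\Fsh}{{\dot{\mathcal{F}}^s}}
\newcommand{\jet}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}

\title{A short proof of the Finiteness Principle\\ for flat nonnegative smooth functions}
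\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Jiang's Finiteness Principle for the cone
$\mathcal{F}^s(\mathbb{R}^n)$ of flat nonnegative H\"older functions, for all $s>0$ and
arbitrary subsets of $\mathbb{R}^n$. The flat problem reduces to the unconstrained one by a
single partition of unity. We solve the unconstrained problem by a streamlined form of
Fefferman's induction, which rests on a dimension count for ideals of jets. No finiteness
principle or extension theorem is assumed.
\end{abstract}

\section{Introduction}

Fix $n\ge1$ and $s>0$, and write $s=m+\kappa$ with $m$ an integer and $0<\kappa\le1$. For an
$m$-times continuously differentiable function $F$ on $\Rn$, put
\[
[F]_s:=\sup_{x\ne y}\frac{|\nabla^mF(x)-\nabla^mF(y)|}{|x-y|^\kappa},
\qquad
\norm{F}_{\Cs(\Rn)}:=\max_{0\le k\le m}\sup_{\Rn}|\nabla^kF|+[F]_s,
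\]
where $|\nabla^kF|^2=\sum_{|\alpha|=k}|\partial^\alpha F|^2$. If $F\ge0$, put also
\[
\norm{F}_{\Fsh(\Rn)}:=\max_{1\le k\le m}\sup_{\Rn}
\left(\frac{|\nabla^kF|^s}{F^{s-k}}\right)^{1/k},
\qquad
\norm{F}_{\Fs(\Rn)}:=\norm{F}_{\Cs(\Rn)}+\norm{F}_{\Fsh(\Rn)}.
\]
Here $0/0=0$, and the empty maximum is $0$. The nonnegative functions with
$\norm{F}_{\Fs(\Rn)}<\infty$ form the cone $\Fs(\Rn)$. K.~Ray and J.~Schmidt-Hieber
\cite{RSH17} introduced it in one variable to study the smoothness of roots. F.~Jiang
\cite{J23} took it up in several variables and considered the following question.

\begin{problem}\label{prob}
Which functions $f:E\to[0,\infty)$ on a given set $E\subset\Rn$ are restrictions of members of
$\Fs(\Rn)$?
\end{problem}

For $S\subset E$, let $\norm{f}_{\Fs(S)}$ be the infimum of $\norm{F}_{\Fs(\Rn)}$ over all
$F\in\Fs(\Rn)$ with $F=f$ on $S$, where $\inf\varnothing=\infty$. Our purpose is to give a
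simpler proof of Jiang's answer to Problem~\ref{prob}.

\begin{theorem}[Finiteness Principle for $\Fs(\Rn)$, {\cite[Theorem 1.3]{J23}}]\label{thm:main}
There are constants $k^\sharp$ and $C^\sharp$, depending only on $n$ and $s$, such that for
every set $E\subset\Rn$ and every $f:E\to[0,\infty)$,
\begin{equation}\label{eq:main}
\sup_{S\subset E,\ \#S\le k^\sharp}\norm{f}_{\Fs(S)}\le\norm{f}_{\Fs(E)}
\le C^\sharp\sup_{S\subset E,\ \#S\le k^\sharp}\norm{f}_{\Fs(S)}.
\end{equation}
In particular, $f$ has an extension in $\Fs(\Rn)$ exactly when the supremum is finite.
\end{theorem}

The corresponding principle for $\Cs$, with no condition of sign or flatness, was conjectured
by Y.~Brudnyi and P.~Shvartsman, who settled the case $m=1$ \cite{BS94,BS01}. It was proved by
C.~Fefferman \cite{F05-Sh,F05-J}. A coordinate-free proof for integer $s$ is due to J.~Carruth,
A.~Frei-Pearson, A.~Israel and B.~Klartag \cite{CFIK20}; see also \cite{CFI21}. The proof of
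Theorem~\ref{thm:main} in \cite{J23} has three parts. It invokes a $\Cs$ adaptation of the more
general Finiteness Principle for shape fields of Fefferman, Israel and G.~K.~Luli \cite{FIL16},
it checks that flat jets form a Whitney convex shape field, and it builds a Whitney extension
operator for flat jets out of flat bump functions.

We need none of these three parts. Instead we patch unconstrained interpolants at the
lengthscale $f^{1/s}$. At that scale each interpolant is comparable to a positive constant, so
an ordinary partition of unity produces a flat function. This takes less than a page
(Section~\ref{sect:flat}).

Theorem~\ref{thm:main} contains Fefferman's theorem for $\Cs$, as one sees by adding a constant
to the data. To quote that theorem would therefore be to quote the hard part, and we prove the
version we need (Proposition~\ref{prop:jet}). Here the main simplification is
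Lemma~\ref{lem:dichotomy}. It does the work of the rescaling and relabeling arguments of
\cite{F05-Sh,FIL16} and of the complexity bound of \cite{CFIK20}. Stopping radii are then chosen
point by point, with no Calder\'on--Zygmund decomposition, and the same patching lemma serves
both halves of the proof. Beyond calculus and linear algebra, we use only the theorems of Helly
and Arzel\`a--Ascoli. The number $k^\sharp$ is explicit, though not optimized; see
\eqref{eq:k}. The constant $C^\sharp$ comes from a compactness argument and is not explicit.

Much of the framework is borrowed. The sets $\Gamma_\ell$ and $\sigma_\ell$,
Lemma~\ref{lem:helly}, monotonic sets, weak and strong bases, and the plan of the induction go
back to Fefferman \cite{F05-Sh,F05-J}; see also \cite{FIL16}. The use of ideals and compactness
follows \cite{CFIK20}, and our weight $w(A)$ is a variant of the signature used in
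\cite{CFI21}. The lengthscale $f^{1/s}$ appears in \cite{RSH17,J23}, and
Lemma~\ref{lem:patch} is a version of H.~Whitney's construction \cite{W34}. Our contribution is
the dimension count in Lemma~\ref{lem:dichotomy}, the shortened induction, and the reduction in
Section~\ref{sect:flat}.

\section{Definitions and notations}

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $n$ and $s$
and may change between occurrences. Balls $B(x,r)$ are closed, and $\lambda B(x,r)$ means
$B(x,\lambda r)$. We fix a smooth function $\varphi:\Rn\to[0,1]$ that is supported in $B(0,1)$
and equals $1$ on $B(0,1/2)$.

Let $\Csh$ be the space of $m$-times continuously differentiable functions on $\Rn$, bounded or
not, with $[F]_s<\infty$. Let $\cM$ be the set of multi-indices of order at most $m$, and let
$\cP$ be the space of polynomials of degree at most $m$. Put $D:=\#\cM=\dim\cP$. Note that
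$[P]_s=0$ for $P\in\cP$.

For a polynomial $p=\sum_\alpha p[\alpha]\,t^\alpha$, a set $A\subset\cM$ and an integer
$0\le d\le m$, we write
\[
|p|:=\max_\alpha|p[\alpha]|,\qquad
\pi_Ap:=\sum_{\alpha\in A}p[\alpha]\,t^\alpha,\qquad
T_dp:=\sum_{|\alpha|\le d}p[\alpha]\,t^\alpha.
\]
The Taylor polynomial of order $m$ of $F\in\Csh$ at $x$ is $\jet_xF$. For $r>0$, the
\emph{scaled jet} and the \emph{scaled norm} of $F$ are
\[
\jet_{x,r}F:=\sum_{\alpha\in\cM}r^{|\alpha|-s}\,\frac{\partial^\alpha F(x)}{\alpha!}\,t^\alpha,
\qquad
\norm{F}_{x,r}:=[F]_s+|\jet_{x,r}F|.
\]

A set $A\subset\cM$ is \emph{monotonic} if $\alpha+\gamma\in A$ whenever $\alpha\in A$ and
$\gamma,\alpha+\gamma\in\cM$. For such $A$ and $P\in\cP$, Taylor expansion shows that
\begin{equation}\label{eq:monotonic}
\text{if all $\partial^\alpha P$, $\alpha\in A$, vanish at a common point, then they vanish
identically.}
\end{equation}
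For any $A\subset\cM$, we set
\[
A_d:=\{\alpha\in A:|\alpha|\le d\},\qquad w(A):=\sum_{d=0}^m\#A_d.
\]
The \emph{weight} $w(A)$ is an integer between $0$ and $N:=w(\cM)=\binom{n+m+1}{m}$. We will
prove Theorem~\ref{thm:main} with
\begin{equation}\label{eq:k}
k^\sharp:=(D+1)^{2N+3}+1.
\end{equation}

\section{Basic results on the scaled norms}

\begin{lemma}\label{lem:basic}
Let $F\in\Csh$.
\begin{enumerate}[(A)]
\item If $r\le R$, then $\norm{F}_{x,R}\le\norm{F}_{x,r}\le(R/r)^s\norm{F}_{x,R}$.
\item If $|x-y|\le r$, then $|\jet_{y,r}F-\jet_{x,r}F|\le C(|x-y|/r)^\kappa\norm{F}_{x,r}$.
Hence $\norm{F}_{y,r}\le C\norm{F}_{x,r}$.
\item If $\theta$ is smooth and supported in $B(x,r)$, and
$|\partial^\alpha\theta|\le r^{-|\alpha|}$ for $|\alpha|\le m+1$, then
$\norm{\theta F}_{x,r}\le C\norm{F}_{x,r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (A) is clear from the definition. For the rest, replace $F$ by $r^{-s}F(x+r\,\cdot)$. This
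preserves $[F]_s$ and reduces us to $x=0$, $r=1$. By Taylor's theorem, each $\partial^\alpha F$
with $\alpha\in\cM$ has supremum and $\kappa$-H\"older constant at most $C\norm{F}_{0,1}$ on
$B(0,2)$. This gives (B), and the product rule gives (C).
\end{proof}

We will use (A) and (B) without comment to pass between comparable balls.

\begin{lemma}[Patching]\label{lem:patch}
Let $\rho:\Rn\to(0,\infty)$ be $1$-Lipschitz, let $0<\epsilon\le1/4$, and put
$B_z:=B(z,\epsilon\rho(z))$. Suppose that functions $G_z\in\Csh$ satisfy
\begin{equation}\label{eq:patch}
[G_z]_s\le M\quad\text{and}\quad\norm{G_y-G_z}_{z,\,\rho(z)+|y-z|}\le M
\qquad\text{for all }y,z\in\Rn.
\end{equation}
Then, given $z_0\in\Rn$, there is $F\in\Csh$ with the following properties.
\begin{enumerate}[(A)]
\item $F=G_{z_0}$ near $z_0$.
\item Each value $F(x)$ is a convex combination of values $G_z(x)$ with $x\in B_z$.
\item $\norm{F-G_z}_{z,\rho(z)}\le C(n,s,\epsilon)M$ for all $z$. In particular,
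$[F]_s\le C(n,s,\epsilon)M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\epsilon$. Put $U_z:=B(z,\rho(z)/2)$. If $B_y$ meets
$U_z$, then $|\rho(y)-\rho(z)|\le|y-z|\le\rho(y)/4+\rho(z)/2$, and so
\begin{equation}\label{eq:neighbors}
\rho(z)/3\le\rho(y)\le2\rho(z)\quad\text{and}\quad B_y\subset B(z,2\rho(z)).
\end{equation}
Take a maximal family of points $z_0,z_1,\dots$, including the given $z_0$, for which the balls
$\frac1{10}B_{z_j}$ are disjoint. Every $\frac1{10}B_z$ meets one of these balls, so by
\eqref{eq:neighbors} the balls $\frac12B_{z_j}$ cover $\Rn$. By \eqref{eq:neighbors} and a
comparison of volumes, each $U_z$ meets at most $C$ of the $B_{z_j}$. Define
\[
\varphi_j:=\varphi\Big(\frac{\cdot-z_j}{\epsilon\rho(z_j)}\Big),\qquad
\theta_j:=\varphi_j\prod_{i<j}(1-\varphi_i),\qquad
F:=\sum_j\theta_jG_{z_j}.
\]
The $\theta_j$ are nonnegative and sum to $1$, each $\theta_j$ is supported in $B_{z_j}$, and
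$\theta_0=1$ near $z_0$. This gives (A) and (B).

On $B_{z_j}\subset U_{z_j}$, at most $C$ factors of $\theta_j$ differ from $1$, and their scales
are comparable. Thus $|\partial^\alpha\theta_j|\le C\rho(z_j)^{-|\alpha|}$ for
$|\alpha|\le m+1$. On $U_z$, the function $F-G_z$ agrees with
\[
H_z:=\sum_{j\,:\,B_{z_j}\cap U_z\ne\varnothing}\theta_j\,(G_{z_j}-G_z),
\]
and $\norm{H_z}_{z,2\rho(z)}\le CM$ by \eqref{eq:patch}, \eqref{eq:neighbors} and
Lemma~\ref{lem:basic}(C). Therefore
\begin{equation}\label{eq:patch-jet}
|\jet_{z,\rho(z)}(F-G_z)|\le CM\qquad\text{for all }z,
\end{equation}
and $|\nabla^mF(y)-\nabla^mF(z)|\le CM|y-z|^\kappa$ for $y\in U_z$. If $y\notin U_z$, then
$\rho(y)\le\rho(z)+|y-z|\le3|y-z|$, and we write
\begin{align*}
\nabla^mF(y)-\nabla^mF(z)={}&\nabla^m(F-G_y)(y)+\big(\nabla^mG_y(y)-\nabla^mG_y(z)\big)\\
&+\nabla^m(G_y-G_z)(z)+\nabla^m(G_z-F)(z).
\end{align*}
Each of the four terms has size at most $CM|y-z|^\kappa$, by \eqref{eq:patch} and
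\eqref{eq:patch-jet}. So $[F]_s\le CM$, which together with \eqref{eq:patch-jet} proves (C).
\end{proof}

\section{Convex sets of jets}

\subsection{Jets of local interpolants}

Let $E\subset\Rn$ be finite, let $f:E\to\R$, and let $\ell\ge0$ be an integer. A family
$\cG\subset\Csh$ \emph{fits $f$ at level $\ell$} if, for every $S\subset E$ with
$\#S\le(D+1)^\ell$, some member of $\cG$ equals $f$ on $S$. Define
\[
\Gamma_\ell(x,M):=\big\{P\in\cP:\ \{F:[F]_s\le M,\ \jet_xF=P\}\text{ fits $f$ at level
$\ell$}\big\}.
\]
Let $\sigma_\ell(x)$ be the set $\Gamma_\ell(x,1)$ formed with the zero function in place of
$f$, and put $\Sigma_\ell(x,r):=\jet_{x,r}\,\sigma_\ell(x)$. All these sets are convex, and they
grow as $\ell$ decreases. The last two are symmetric and contain $0$. Adding and subtracting
interpolants gives
\begin{equation}\label{eq:sum}
\Gamma_\ell(x,M)+M'\sigma_\ell(x)\subset\Gamma_\ell(x,M+M'),\qquad
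\Gamma_\ell(x,M)-\Gamma_\ell(x,M)\subset2M\sigma_\ell(x).
\end{equation}

Recall Helly's theorem: finitely many convex subsets of $\R^D$ have a common point, provided
that any $D+1$ or fewer of them do.

\begin{lemma}\label{lem:helly}
Let $x,y\in\Rn$ and $r>0$.
\begin{enumerate}[(A)]
\item If a convex family $\cG\subset\{F:[F]_s\le M\}$ fits $f$ at level $\ell+1$, then some
$G\in\cG$ has $\jet_yG\in\Gamma_\ell(y,M)$.
\item If $P\in\Gamma_{\ell+1}(x,M)$ and $|x-y|\le r$, then some $P'\in\Gamma_\ell(y,M)$
satisfies $\norm{P'-P}_{y,r}\le CM(|x-y|/r)^\kappa$.
\item There is $C_0=C_0(n,s)$ such that $\Sigma=\Sigma_\ell(x,r)$ satisfies
\begin{equation}\label{eq:ideal}
T_m(t_ip)\in C_0\Sigma\qquad\text{whenever }p\in\Sigma,\ |p|\le1,\ 1\le i\le n.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Consider the convex sets $\{\jet_yF:F\in\cG,\ F=f\text{ on }S\}\subset\cP$, where
$S\subset E$ and $\#S\le(D+1)^\ell$. Any $D+1$ of them meet, since $\cG$ contains an interpolant
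on the union of the corresponding sets $S$. By Helly's theorem they have a common point, which
is the required jet.

(B) Apply (A) to $\cG=\{F:[F]_s\le M,\ \jet_xF=P\}$ and put $P':=\jet_yG$. The estimate is
Lemma~\ref{lem:basic}(B) for $G-P$.

(C) Given $S\subset E$ with $\#S\le(D+1)^\ell$, choose $F$ vanishing on $S$ with $[F]_s\le1$ and
$\jet_{x,r}F=p$. Define $\theta$ by $\theta(x+rt)=t_i\varphi(t)$. Then $\theta F$ vanishes on
$S$, $\jet_{x,r}(\theta F)=T_m(t_ip)$, and $[\theta F]_s\le C_0$ by Lemma~\ref{lem:basic}(C).
\end{proof}

\subsection{Bases}

\begin{definition}
Let $\Sigma\subset\cP$ be nonempty, convex and symmetric, let $A\subset\cM$, and let $K\ge1$. A
\emph{weak $(A,K)$-basis} for $\Sigma$ is a family $(p_\alpha)_{\alpha\in A}$ with
\[
p_\alpha\in K\Sigma,\qquad\pi_Ap_\alpha=t^\alpha,\qquad
|p_\alpha[\beta]|\le K\ \text{ for }|\beta|\ge|\alpha|.
\]
It is an \emph{$(A,K)$-basis} if the last bound holds for all $\beta$. For $A=\varnothing$, the
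empty family is a basis.
\end{definition}

\begin{remark}\label{rem:scale}
If $\Sigma_\ell(x,\delta)$ has an $(A,K)$-basis $(\jet_{x,\delta}Q_\alpha)$ and $r\le\delta$,
then $\Sigma_\ell(x,r)$ has the weak $(A,K)$-basis
$\big((r/\delta)^{s-|\alpha|}\jet_{x,r}Q_\alpha\big)$. Indeed, $(r/\delta)^{s-|\alpha|}\le1$,
and the coefficient of $t^\beta$ has been multiplied by $(r/\delta)^{|\beta|-|\alpha|}$.
\end{remark}

\begin{remark}\label{rem:perturb}
If $p_\alpha\in K\Sigma$, $|p_\alpha|\le K$ and $|\pi_Ap_\alpha-t^\alpha|\le1/(2D)$ for all
$\alpha\in A$, then $\Sigma$ has an $(A,2K)$-basis. Indeed, by the Neumann series, the matrix
$(p_\alpha[\beta])_{\alpha,\beta\in A}$ has an inverse $(b_{\alpha\beta})$ with
$\sum_\beta|b_{\alpha\beta}|\le2$. The polynomials $\sum_\beta b_{\alpha\beta}p_\beta$ form the
basis.
\end{remark}

The next lemma is the heart of the proof. It says that either the weight can be increased, or
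the coefficients indexed by $A$ control all the others.

\begin{lemma}\label{lem:dichotomy}
For every $K\ge1$ there is $K'=K'(n,s,K)$ with the following property. Suppose a nonempty convex
symmetric set $\Sigma\subset\cP$ satisfies \eqref{eq:ideal} and has a weak $(A,K)$-basis. Then at
least one of the following holds.
\begin{enumerate}[(i)]
\item $\Sigma$ has an $(A',K')$-basis for some monotonic $A'$ with $w(A')>w(A)$.
\item $|p|\le K'(1+|\pi_Ap|)$ for all $p\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. Then, for some fixed $A$ and infinitely many integers $j$, there is such a set
$\Sigma^j$, with a weak $(A,K)$-basis $(p^j_\alpha)$, for which (i) and (ii) both fail with
$K'=j$. Choose $q^j\in\Sigma^j$ with $|q^j|>j(1+|\pi_Aq^j|)$. For $0\le d\le m$, let $W^j_d$ be
the span of the $p^j_\alpha$ with $\alpha\in A_d$. It has dimension $\#A_d$, and each
$p\in W^j_d$ equals $\sum_{\alpha\in A_d}p[\alpha]\,p^j_\alpha$. Hence
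\begin{equation}\label{eq:W}
p\in DK|p|\,\Sigma^j\quad\text{and}\quad
\max_{|\beta|\ge d}|p[\beta]|\le DK|\pi_{A_d}p|\qquad\text{for }p\in W^j_d.
\end{equation}
Pass to a subsequence along which $q^j/|q^j|\in\Sigma^j$ converges to some $q$, and orthonormal
bases of each $W^j_d$ converge to a basis of some subspace $W_d$. Then $q\ne0$, $\pi_Aq=0$ and
$\dim W_d=\#A_d$. The inequality in \eqref{eq:W} persists in the limit, so
\begin{equation}\label{eq:W-limit}
\text{if $p\in W_d$ and $\pi_{A_d}p=0$, then $p$ has no terms of degree $\ge d$.}
\end{equation}

Let $I$ be the set of limits, along our subsequence, of convergent sequences
$p^j\in L\Sigma^j$, where $L$ may depend on the sequence but not on $j$. This is a linear
subspace of $\cP$. It contains $q$, and it contains every $W_d$ by \eqref{eq:W}. Since convergent
sequences are bounded, \eqref{eq:ideal} shows that $I$ is an ideal: $T_m(t_ip)\in I$ for all
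$p\in I$ and all $i$.

We now count dimensions. By \eqref{eq:W-limit}, $T_d$ is injective on $W_d$, so
$\dim T_dI\ge\#A_d$ for every $d$. For $d=\deg q$ the inequality is strict, because $q=T_dq$ lies
in $T_dI$ but not in $T_dW_d$. Indeed, if $q=T_dp$ with $p\in W_d$, then
$\pi_{A_d}p=\pi_{A_d}q=0$, and \eqref{eq:W-limit} forces $\deg q<d$. Thus
\begin{equation}\label{eq:count}
\sum_{d=0}^m\dim T_dI>w(A).
\end{equation}

Order the monomials by degree, and lexicographically within each degree. Let $A'$ be the set of
exponents of the lowest monomials of the nonzero elements of $I$ (the usual diagram of initial
exponents). Multiplication by $t_i$ preserves the order and $I$ is an ideal, so $A'$ is
monotonic. Gaussian elimination gives a linear basis $(u_\alpha)_{\alpha\in A'}$ of $I$ in which
$u_\alpha$ has lowest monomial $t^\alpha$ and $\pi_{A'}u_\alpha=t^\alpha$. In particular
$\dim T_dI=\#A'_d$, so $w(A')>w(A)$ by \eqref{eq:count}. Finally, each $u_\alpha$ is a limit of
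elements of $L\Sigma^j$, for a single $L$ larger than all the $|u_\alpha|$. By
Remark~\ref{rem:perturb}, $\Sigma^j$ has an $(A',2L)$-basis for all large $j$. This contradicts
the failure of (i).
\end{proof}

\section{Finiteness Principles}

\subsection{Interpolation with a prescribed jet}

Put $\ell(A):=2(N+1-w(A))$, so that $\ell(A)\ge2$. Only the case $A=\varnothing$ of the next
proposition will be used afterwards.

\begin{proposition}\label{prop:jet}
Let $A\subset\cM$ be monotonic, let $\ell=\ell(A)$, and let $K\ge1$. There are $c_*,C_*>0$,
depending only on $n,s,A,K$, for which the following holds. Let $E\subset\Rn$ be finite,
$f:E\to\R$, $x_0\in E$ and $\delta,M>0$. Suppose that $\Sigma_\ell(x_0,\delta)$ has an
$(A,K)$-basis and that $P_0\in\Gamma_\ell(x_0,M)$. Then there is $F\in\Csh$ with
\[
[F]_s\le C_*M,\qquad\jet_{x_0}F=P_0,\qquad F=f\ \text{ on }E\cap B(x_0,c_*\delta).
\]
\end{proposition}

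\begin{proof}
We use downward induction on $w(A)$. Thus we assume the proposition, with every $K$, for all
monotonic sets of larger weight; for $A=\cM$ this assumption is vacuous. Constants in this proof
may depend on $A$ and $K$. Dividing $f$ and $P_0$ by $M$, we may take $M=1$. Put
$X:=E\cap B(x_0,c_*\delta)$, where $c_*\le1/2$ is fixed in the first step.

\paragraph{Step 1: a jet at each point of $X$.}
Let $(\jet_{x_0,\delta}Q_\alpha)$ be the given basis, with $Q_\alpha\in K\sigma_\ell(x_0)$, and
let $x\in X$. By Lemma~\ref{lem:helly}(B) for the zero function and Lemma~\ref{lem:basic}(B),
there are $Q'_\alpha\in K\sigma_{\ell-1}(x)$ with
$|\jet_{x,\delta}Q'_\alpha-\jet_{x_0,\delta}Q_\alpha|\le Cc_*^\kappa$. Fix $c_*$ so that this
bound is at most $1/(2D)$. By Remark~\ref{rem:perturb},
\begin{equation}\label{eq:basis-x}
\Sigma_{\ell-1}(x,\delta)\text{ has an $(A,4K)$-basis }(\jet_{x,\delta}Q^x_\alpha),
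\quad\text{with }Q^x_\alpha\in4K\sigma_{\ell-1}(x).
\end{equation}
Lemma~\ref{lem:helly}(B) also gives $P'\in\Gamma_{\ell-1}(x,1)$ such that
$p:=\jet_{x,\delta}(P'-P_0)$ satisfies $|p|\le C$. Put
$P_x:=P'-\sum_{\alpha\in A}p[\alpha]\,Q^x_\alpha$ if $x\ne x_0$, and $P_{x_0}:=P_0$. Then
$\pi_A\jet_{x,\delta}(P_x-P_0)=0$. Using \eqref{eq:sum} and \eqref{eq:monotonic}, we obtain
\begin{equation}\label{eq:Px}
P_x\in\Gamma_{\ell-1}(x,C),\qquad\norm{P_x-P_0}_{x,\delta}\le C,\qquad
\partial^\alpha P_x\equiv\partial^\alpha P_0\ \text{ for }\alpha\in A.
\end{equation}

\paragraph{Step 2: local solutions.}
Let $x\in X$ and $0<r\le\delta$. By \eqref{eq:basis-x} and Remark~\ref{rem:scale}, the set
$\Sigma_{\ell-2}(x,r)\supset\Sigma_{\ell-1}(x,r)$ has a weak $(A,4K)$-basis. It satisfies
\eqref{eq:ideal}, so Lemma~\ref{lem:dichotomy} applies to it with $K'=K'(n,s,4K)$. Call $r$
\emph{good for $x$} if alternative (i) holds for this set, or if $E\cap B(x,r)=\{x\}$. All small
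radii are good. Choose a good radius $r_x$ greater than half the supremum of the good radii.

There is $F_x\in\Csh$ with
\begin{equation}\label{eq:Fx}
[F_x]_s\le C,\qquad\jet_xF_x=P_x,\qquad F_x=f\ \text{ on }E\cap B(x,c_1r_x),
\end{equation}
where $c_1\in(0,1]$ depends only on $n,s,A,K$. If (i) holds at $r_x$, this is the induction
hypothesis for $(A',K')$, which applies because $\ell(A')\le\ell-2$. Otherwise
$E\cap B(x,r_x)=\{x\}$, and we take $F_x:=P_x$, noting that $P_x(x)=f(x)$ by \eqref{eq:Px}.

\paragraph{Step 3: compatibility.}
We claim that
\begin{equation}\label{eq:compatible}
\norm{F_x-F_y}_{x,r}\le C\qquad\text{for }x,y\in X\text{ and }r\ge\max\{2r_x,|x-y|\}.
\end{equation}
By \eqref{eq:Fx}, $\norm{F_x-P_x}_{x,r}$ and $\norm{F_y-P_y}_{y,r}$ are at most $C$, so it is
enough to bound $\norm{P_x-P_y}_{x,r}$. If $r\ge\delta$, the bound follows from \eqref{eq:Px},
since $|x-y|\le\delta$.

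If $r<\delta$, then $r$ is not good for $x$, so alternative (ii) holds for
$\Sigma_{\ell-2}(x,r)$. By Lemma~\ref{lem:helly}(B), there is $P'\in\Gamma_{\ell-2}(x,C)$ with
$\norm{P_y-P'}_{x,r}\le C$. The polynomial $p:=\jet_{x,r}(P_x-P')$ lies in
$C\Sigma_{\ell-2}(x,r)$ by \eqref{eq:sum}. By the last part of \eqref{eq:Px},
\[
|\pi_Ap|=|\pi_A\jet_{x,r}(P_y-P')|\le C.
\]
Now (ii) gives $\norm{P_x-P'}_{x,r}=|p|\le C$, and \eqref{eq:compatible} follows.

\paragraph{Step 4: patching.}
For $z\in\Rn$, let $\bar z$ be a point of $X$ nearest to $z$, and set
\[
\rho(z):=\min_{x\in X}\,(r_x+|z-x|),\qquad G_z:=F_{\bar z},\qquad\epsilon:=c_1/4.
\]
The function $\rho$ is positive and $1$-Lipschitz. Given $y$ and $z$, put $r:=\rho(z)+|y-z|$ and
let $x\in X$ attain the minimum defining $\rho(z)$. Then $r_x$, $|z-x|$ and $|y-x|$ are all at
most $r$, so $\bar y,\bar z\in B(x,2r)$. Comparing $F_{\bar y}$ and $F_{\bar z}$ with $F_x$ by
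\eqref{eq:compatible}, we get $\norm{G_y-G_z}_{x,2r}\le C$, and hence
$\norm{G_y-G_z}_{z,r}\le C$. This verifies \eqref{eq:patch}. Lemma~\ref{lem:patch}, with
$z_0=x_0$, gives $F$ with $[F]_s\le C$ and $\jet_{x_0}F=P_0$.

It remains to check that $F=f$ on $X$. Suppose $x\in X\cap B_z$. Then
$|z-\bar z|\le\epsilon\rho(z)$, so $\rho(z)\le r_{\bar z}+\epsilon\rho(z)$, and thus
$\rho(z)\le2r_{\bar z}$. It follows that $|x-\bar z|\le2\epsilon\rho(z)\le c_1r_{\bar z}$, and
$G_z(x)=f(x)$ by \eqref{eq:Fx}. Lemma~\ref{lem:patch}(B) now gives $F=f$ on $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sect:flat}

We treat positive data on a finite set first.

\begin{theorem}\label{thm:finite}
Let $E\subset\Rn$ be finite and nonempty, and let $f:E\to(0,\infty)$. Suppose that for each
$S\subset E$ with $\#S\le k^\sharp$ there is $F_S\in\Fs(\Rn)$ with $F_S=f$ on $S$ and
$\norm{F_S}_{\Fs(\Rn)}\le1$. Then $f$ has an extension $F\in\Fs(\Rn)$ with
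$\norm{F}_{\Fs(\Rn)}\le C$.
\end{theorem}

\begin{proof}
For $x\in E$, put $r_x:=f(x)^{1/s}\in(0,1]$. If $x\in S$, flatness gives
$|\nabla^kF_S(x)|\le r_x^{s-k}$ for $0\le k\le m$, so $\norm{F_S}_{x,r_x}\le2$. In view of
\eqref{eq:k}, the convex family $\{F:\norm{F}_{x,r_x}\le2\}$ therefore fits $f$ at level
$2N+3=\ell(\varnothing)+1$. By Lemma~\ref{lem:helly}(A), it has a member whose jet at $x$ lies in
$\Gamma_{\ell(\varnothing)}(x,2)$. Apply Proposition~\ref{prop:jet} to this jet, with
$A=\varnothing$, $K=1$, and $\delta$ so large that $E\subset B(x,c_*\delta)$. We obtain
$F_x\in\Csh$ with
\begin{equation}\label{eq:global}
F_x=f\ \text{ on }E,\qquad\norm{F_x}_{x,r_x}\le C.
\end{equation}
By Lemma~\ref{lem:basic}(B), $|F_x(y)-r_x^s|\le C(|x-y|/r_x)^\kappa\,r_x^s$ for
$|x-y|\le r_x$. We may thus fix $\epsilon=\epsilon(n,s)\in(0,1/4]$ such that
\begin{equation}\label{eq:positive}
F_x\ge r_x^s/2\quad\text{on }B(x,4\epsilon r_x).
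\end{equation}

Define a positive $1$-Lipschitz function by
\[
\rho(z):=\min\Big\{1,\ \min_{x\in E}\,(r_x+|z-x|)\Big\}.
\]
For $x,y\in E$ and $R:=r_x+|x-y|$, \eqref{eq:global} gives
$r_y^s=F_x(y)\le R^s\norm{F_x}_{y,R}\le CR^s$. Hence
\begin{equation}\label{eq:rho}
\rho(y)\le r_y\le C\rho(y)\qquad\text{for }y\in E.
\end{equation}

If the ball $B_z=B(z,\epsilon\rho(z))$ misses $E$, let $G_z$ be the constant $\rho(z)^s$.
Otherwise pick $x\in E\cap B_z$ and let $G_z:=F_x$. In the second case
$\rho(z)/2\le r_x\le C\rho(z)$ by \eqref{eq:rho}, and so $B_z\subset B(x,4\epsilon r_x)$. By
\eqref{eq:global} and \eqref{eq:positive}, we have in both cases
\[
\norm{G_z}_{z,\rho(z)}\le C,\qquad G_z\ge c\rho(z)^s\ \text{ on }B_z,\qquad
G_z=f\ \text{ on }E\cap B_z.
\]
The first of these bounds implies \eqref{eq:patch} with $M=C$, because $\rho(z)+|y-z|$ is at
least as large as each of $\rho(z)$, $\rho(y)$ and $|y-z|$. Let $F$ be given by
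Lemma~\ref{lem:patch}. Since $\rho\le2\rho(z)$ on $B_z$, parts (B) and (C) of that lemma show that
\[
F=f\ \text{ on }E,\qquad F\ge c\rho^s\ \text{ on }\Rn,\qquad
\norm{F}_{z,\rho(z)}\le C\ \text{ for all }z.
\]
Thus $[F]_s\le C$, and for $0\le k\le m$,
\[
|\nabla^kF|\le C\rho^{s-k}\le C\min\{1,F^{(s-k)/s}\}.
\]
That is, $\norm{F}_{\Fs(\Rn)}\le C$.
\end{proof}

The general case follows by a limiting argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality in \eqref{eq:main} holds by definition. For the second, we may assume that
$E\ne\varnothing$. All the norms are positively homogeneous, so it suffices to show that
$\norm{f}_{\Fs(E)}\le C$ whenever the supremum in \eqref{eq:main} is less than $1$. In that case
the two-point subsets show that $f$ is continuous on $E$.

Choose nonempty finite sets $E_1\subset E_2\subset\cdots\subset E$ whose union is dense in $E$.
Adding $1/j$ to a function raises its $\Fs$ norm by at most $1/j$. So for large $j$,
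Theorem~\ref{thm:finite} applies to $f+1/j$ on $E_j$ and gives an extension $F_j$ with
$\norm{F_j}_{\Fs(\Rn)}\le C$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally
uniformly, together with its derivatives of order at most $m$, to a function $F$. The inequalities
\[
F_j\ge0,\qquad\norm{F_j}_{\Cs(\Rn)}\le C,\qquad
|\nabla^kF_j|^s\le C^kF_j^{\,s-k}\quad(1\le k\le m)
\]
pass to the limit, so $\norm{F}_{\Fs(\Rn)}\le C$. Finally, $F=f$ on $\bigcup_jE_j$, and hence on
$E$ by continuity.
\end{proof}

\end{document}
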